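\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{\scshape Deferred promises in promotion contests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal learns about $N$ workers by delegating a task to them, and can pay for their effort only with a chance of promotion. Durandard (2023) states that an \emph{index contest} is optimal under commitment. I show that it is not, and I find its worst-case loss. The principal can gain by promising a worker who has been set aside that he may still be promoted if his rivals fail. In a bad-news learning model that meets every assumption of the original theorem, the index contest earns as little as $5/6$ of the optimum with two workers, and $1-1/e$ with many. The constant $1-1/e$ is exact. For arbitrary independent type processes, an up-or-out contest secures a fraction $1-(1-1/N)^N$ of the optimal gain, and this is best possible for each $N$. For monotone Markov types, with constant costs or no downward jumps, the index contest has the same guarantee and does at least as well as every sequence of self-contained trials.
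\end{abstract}

\section*{Introduction}

An organization that wants to know whom to promote must ask its candidates to prove themselves. Often all it can offer in return is a chance at the promotion. The same prize then has to select a good worker and to pay for the effort of everyone who was tested.

Durandard (2023) models this problem as a multi-armed bandit whose arms can quit. A principal (she) delegates a task to one of $N$ workers (he) at a time and eventually promotes one of them. His main result, Theorem 2.4, states that the best contest under commitment is an \emph{index contest}. The task goes to the worker with the highest index, and the first worker to reach his own threshold is promoted. Neither the index nor the threshold depends on the other workers.

That statement is false, and a small example shows why. There are two workers, talent is rare, the players are patient, and the outside option is almost worthless. An untalented worker gives himself away after an exponential time with mean one. The prize is worth $1$ and effort costs $1/2$ per unit of time. To keep the first worker going, the index contest must end his trial early enough that he passes with probability $1/3$. He is then almost always untalented, and the second worker is examined only with probability $2/3$. Suppose the principal instead tests both workers thoroughly and tosses a coin between them if both fail. Each is promoted with probability close to $1/2$, which covers his cost, and both are examined. Her chance of promoting a talented worker rises in the ratio $2$ to $1+2/3$. She still promotes untalented workers, but only after she has learned that there is nobody better.

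This leaves two questions. How much can the index contest lose, and in what sense is it the right contest? I answer them with three results.

First, let the workers' rewards, costs and prizes be arbitrary processes, independent across workers, with no Markov, monotonicity or jump assumption. Then some \emph{up-or-out contest}, which tries the workers once each in a fixed order, obtains a fraction $1-(1-1/N)^N$ of the gain from any given contest. The constant is exact for every $N$ (Theorem \ref{thm:general}).

Second, for monotone Markov types the index contest does at least as well as every \emph{trial contest}, meaning every contest in which each spell of work is paid for by the chance of promotion during that spell (Theorem \ref{thm:index}). This is the corrected form of the original theorem. When costs are constant it allows jumps in both directions, which the original excludes. It also gives the index contest the guarantee above.

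Third, the example can be embedded in a model that satisfies all of Durandard's assumptions. With many workers, the index contest then earns arbitrarily close to $1-1/e$ of the optimum (Theorem \ref{thm:failure}). So its worst-case ratio is exactly $1-1/e$.

Section \ref{sec:model} presents the model and Section \ref{sec:results} the results. Section \ref{sec:deferred} proves Theorem \ref{thm:failure}, and Section \ref{sec:proofs} proves Theorems \ref{thm:general} and \ref{thm:index}. Section \ref{sec:extensions} examines the limits of these results, and Section \ref{sec:conclusion} concludes. The one-worker problem is solved in the Appendix.

\paragraph{Literature:} The model, the index contest, its reading as a sequence of trials, and the plan of building it from the one-worker problem are due to Durandard (2023). I use his characterization of implementability, but none of his optimality results. A threshold that falls with the running minimum of the type appears in McClellan (2022), in the tradition of Harris and Holmstr\"om (1982) and Thomas and Worrall (1988). My one-worker proof borrows from McClellan and Durandard the device of raising a multiplier at finitely many passage times.

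The payoff formula for the index contest is the integral of Whittle (1980). Whittle and Glazebrook (1982) show that it is attained when one control of each arm serves every outside option. Brown and Smith (2013) show that it is an upper bound for bandit superprocesses, and I use their type of argument for trial contests. The counterexample shows that the bound fails once the principal can owe something to an idle arm. The continuous-time tools come from Mandelbaum (1987), El Karoui and Karatzas (1997), and Kaspi and Mandelbaum (1998).

The constant $1-1/e$ is the correlation gap of Agrawal et al.\ (2012), which Yan (2011) applied to posted prices. Beyhaghi and Kleinberg (2019) and Chawla, Christou and Dang (2025) obtain it for search with costly information, the latter through the ex ante relaxation of Bowers, Lindgren and Waggoner (2025). The last step of the proof of my guarantee is this known argument. Those search problems have no participation constraints. What is added here is a reduction that preserves the constraints at every date, and the fact that deferred promises can recover the whole gap.

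\section{Model}\label{sec:model}

\subsection{Workers and contests}

All players discount at rate $r>0$. Worker $i$ has a filtration $\F^i$ satisfying the usual conditions and three nonnegative $\F^i$-optional processes: a flow reward $\pi^i_s$, a flow cost $c^i_s$, and a prize $g^i_s$. Here $s$ is his \emph{own time}, the time he has spent on the task. The filtrations are independent, $g^i$ is bounded, and $\E\int_0^\infty e^{-rs}(\pi^i_s+c^i_s)\,ds<\infty$. The principal has an outside option $W\ge0$ and an independent private seed with which she can randomize.

A \emph{contest} is a triple $(T,\tau,d)$. The clock $T^i(t)$ is worker $i$'s own time at date $t$. Clocks are nondecreasing and start at zero, and their sum is $1$-Lipschitz. At date $\tau\le\infty$ the principal promotes worker $d\in\{1,\dots,N\}$, who keeps the task forever, or takes her outside option ($d=0$). Contests do not anticipate: for $\bar s=(s^1,\dots,s^N)$, the events $\{T(t)\le\bar s\}$ and $\{\tau\le t,\ d=j,\ T(\tau)\le \bar s\}$ are determined by $\F^1_{s^1},\dots,\F^N_{s^N}$ and the seed. The public history $\mathcal G_t$ consists of the play up to $t$ and each worker's history up to $T^i(t)$.

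Let $t^i(s)=\inf\{t:T^i(t)>s\}$ and $q^i_s=e^{-r(t^i(s)-s)}$, with $q^i_s=0$ if $t^i(s)=\infty$. The process $q^i$ is nonincreasing, and $q^i_s$ is determined by $\F^i_s$, the other workers' histories and the seed. For any nonnegative process $f$,
\begin{equation}\label{eq:clock}
\int_0^\infty e^{-rt}f_{T^i(t)}\,dT^i(t)=\int_0^\infty e^{-rs}q^i_sf_s\,ds .
\end{equation}

\subsection{Payoffs and objective}

The principal's payoff is
\[
\Pi=\E\Big[\sum_i\int_0^\infty e^{-rt}\pi^i_{T^i(t)}\,dT^i(t)+e^{-r\tau}W\one_{\{d=0\}}\Big].
\]
On $\{t<\tau\}$, worker $i$'s continuation value is
\[
U^i_t=\E\Big[e^{-r(\tau-t)}g^i_{T^i(\tau)}\one_{\{d=i\}}-\int_t^\tau e^{-r(u-t)}c^i_{T^i(u)}\,dT^i(u)\ \Big|\ \mathcal G_t\Big].
\]
A contest is \emph{implementable} if $U^i_t\ge0$ for all $i$ and $t$, and hence, by right-continuity, at all stopping times. This is the condition in Durandard's Lemma 2.1: a worker can always quit, and a worker who shirks can be denied the prize. Let $\Pi^*$ be the supremum of $\Pi$ over implementable contests.

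\subsection{Contracts and trials}

A \emph{contract} is an implementable contest with a single worker, who works without interruption until he is promoted or dismissed. Let $R$ be the expected discounted reward he generates, and let $a=r\,\E\int_0^\infty e^{-rt}dT(t)$ be his discounted share of time. If dismissal is worth $w$ to the principal, the contract yields $R+(1-a)w$. Let $V^i(w)$ be the supremum of this quantity over contracts for worker $i$.

\begin{definition}
In a \textbf{trial contest}, the principal repeatedly either takes her outside option or selects a worker and runs a contract with him. A dismissal ends the current trial. The worker and the contract may depend on the whole history, workers may be recalled, and finitely many trials start in any bounded interval of time.

An \textbf{up-or-out contest} is a trial contest in which some of the workers are tried once each, in a fixed order and under fixed contracts, before the outside option is taken.
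\end{definition}

Trial contests are implementable, because each continuation value is a sum of nonnegative terms.

\subsection{Workers' types}

Theorem \ref{thm:general} needs nothing more. For the index contest I use the following structure.

\begin{assumption}\label{ass:M}
For each $i$, the prize is a constant $g^i>0$, and $\pi^i_s=\pi^i(X^i_s)$ and $c^i_s=c^i(X^i_s)$ for a real-valued $\F^i$-Feller process $X^i$ started at $x^i$. Moreover:
\begin{enumerate}
\item[(i)] for $x\le x'$, versions of $X^i$ started at $x$ and $x'$ can be realized on one filtered space, in which both are Markov, so that the first never exceeds the second;
\item[(ii)] from any $x$, the process enters $(x,\infty)$ immediately, almost surely;
\item[(iii)] $\pi^i$ is nondecreasing, $c^i$ is nonincreasing and bounded, and the value of promotion $Y^i(x)=\E_x\int_0^\infty e^{-rs}\pi^i(X^i_s)\,ds$ is finite and continuous;
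\item[(iv)] $c^i$ is constant, or $X^i$ has no downward jumps.
\end{enumerate}
\end{assumption}

Parts (i)--(iii) are Durandard's Assumptions 3, 5 (first part) and 6, up to the regularity required in (iii). I drop his Assumption 7 (nontriviality) and replace his Assumption 4 (one-sided jumps) by (iv). Section \ref{sec:iv} shows that (iv) cannot be omitted. Under Assumption \ref{ass:M}, I write $V^i(x,w)$ for the value of a worker of type $x$.

\section{Main Results}\label{sec:results}

\subsection{Benchmark}

Let $\beta_N=1-(1-1/N)^N$, which decreases to $1-1/e$.

\begin{theorem}\label{thm:general}
For every implementable contest, with payoff $\Pi$, there is an up-or-out contest whose payoff $\Pi'$ satisfies
\[
\Pi'-W\ \ge\ \beta_N\,(\Pi-W).
\]
For each $N$, the constant $\beta_N$ cannot be increased.
\end{theorem}

\subsection{The index contest}

Suppose Assumption \ref{ass:M} holds, and drop the superscript $i$. Let $H_p=\inf\{s\ge0:X_s\ge p\}$. A worker who will be promoted at $H_p$, and who may quit at any stopping time $\nu$, has value
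\[
u_p(x)=\sup_\nu\E_x\Big[g\,e^{-rH_p}\one_{\{H_p\le\nu\}}-\int_0^{H_p\wedge\nu}e^{-rs}c(X_s)\,ds\Big].
\]
His \emph{threshold} and \emph{promotion time} are defined by
\[
\bar P(x)=\inf\{p:u_p(x)=0\},\qquad Q_s=\inf_{v\le s}\bar P(X_v),\qquad \tau^*=\inf\{s:X_s\ge Q_s\}.
\]
His \emph{index} is the smallest outside option for which he is not worth trying:
\[
\Gamma(x)=\inf\{w\ge0:V(x,w)=w\},\qquad \gamma_s=\inf_{v\le s\wedge\tau^*}\Gamma(X_v).
\]
Let $\sigma(w)$ be the Lebesgue measure of $\{s:\gamma_s>w\}$. Its left limit $\sigma(w-)$ is the measure of $\{s:\gamma_s\ge w\}$.

\begin{definition}
The \textbf{index contest} delegates to a worker with the highest $\gamma^i$, with priority to lower-numbered workers. That is, own instant $s$ of worker $i$ is served at date
\begin{equation}\label{eq:priority}
t^i(s)=s+\sum_{j<i}\sigma^j(\gamma^i_s-)+\sum_{j>i}\sigma^j(\gamma^i_s),\qquad\text{provided }\gamma^i_s>W.
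\end{equation}
A worker is promoted when his instant $\tau^{*}$ is served. The outside option is taken at date $\sum_j\sigma^j(W)$ if that date is finite.
\end{definition}

Formula \eqref{eq:priority} is the standard nonanticipative construction of an index rule (Mandelbaum, 1987; El Karoui and Karatzas, 1997). The contest is Durandard's, with two differences of formulation. The threshold is defined through the worker's quitting problem, and the index is computed from implementable contracts rather than from a reward stream that can be abandoned at any time. Theorem \ref{thm:failure} applies to both versions.

The function $V^i(x^i,\cdot)$ is convex and nondecreasing, and
\[
0\le V^i(x^i,w)-w\le\E\int_0^\infty e^{-rs}(\pi^i_s-rw)^+ds\longrightarrow0\quad\text{as }w\to\infty.
\]
Its right derivative $F^i$ is therefore the distribution function of a variable $Z^i\ge0$ with $V^i(x^i,w)=\E\max\{Z^i,w\}$. Take the $Z^i$ independent and set
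\[
\Phi=\E\max\{W,Z^1,\dots,Z^N\}.
\]

\subsection{Optimality}

\begin{theorem}\label{thm:index}
Under Assumption \ref{ass:M}, the index contest is implementable and its payoff is $\Phi$. Moreover, $\Phi$ is the supremum of the payoffs of all trial contests. Consequently,
\[
\Phi-W\ \ge\ \beta_N\,(\Pi^*-W).
\]
\end{theorem}

Choosing other indices and thresholds, worker by worker, does not help.

\begin{corollary}\label{cor:other}
Under Assumption \ref{ass:M}, give each worker any $\F^i$-stopping time as promotion time, and any nonincreasing right-continuous $\F^i$-adapted index that is frozen from that time on. Suppose that each worker's rule is implementable when he is alone, for every outside option $w\ge W$. Then the resulting index contest earns at most $\Phi$.
\end{corollary}

Among all implementable contests, however, the index contest is not optimal. Let
\[
\alpha_N=\Big(1+\frac1N\Big)\Big(1-\Big(\frac N{N+1}\Big)^N\Big).
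\]
Then $\alpha_2=5/6$ and $\alpha_N\to1-1/e$. By Bernoulli's inequality, $\alpha_N<1$ for all $N\ge2$.

\begin{theorem}\label{thm:failure}
For every $N\ge2$ and $\varepsilon>0$, there is an environment with identical workers and constant costs that satisfies Assumption \ref{ass:M} and Assumptions 1--7 of Durandard (2023), in which both his index contest and the one defined above earn less than $(\alpha_N+\varepsilon)\Pi^*$.
\end{theorem}

Together, Theorems \ref{thm:index} and \ref{thm:failure} show that the infimum of $\Phi/\Pi^*$, over all $N$ and all environments satisfying Assumption \ref{ass:M}, is exactly $1-1/e$. The same is true of $(\Phi-W)/(\Pi^*-W)$.

\section{Deferred promises}\label{sec:deferred}

This section proves Theorem \ref{thm:failure}.

\subsection{The environment}\label{sec:env}

Each worker is talented with probability $b_0$. While he works, bad signals arrive at rate $\eta>0$ if he is talented and at rate $1+\eta$ otherwise. His type $X$ is the log-odds that he is talented. With $b(x)=e^x/(1+e^x)$, the type starts at $x_0=b^{-1}(b_0)$, rises at unit speed, and falls by $\Delta=\log(1+1/\eta)$ at rate $\ell(X)=1+\eta-b(X)$.

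Let $Y(x)=b(x)/b_0$, $\pi=rY$, $g=1$ and $0<W<1$, and let the cost be a constant $c>0$. The process $Y(X)$ is a bounded martingale, so $Y$ is indeed the value of promotion. The probability of no signal by own time $t$, and the value of a worker who has had none, are
\[
n(t)=e^{-\eta t}\big(b_0+(1-b_0)e^{-t}\big),\qquad y(t)=Y(x_0+t)=e^{-\eta t}/n(t).
\]

To check the assumptions, let $\F^i$ be generated by a Poisson process of rate $1+\eta$ with uniform marks. A point is a signal if its mark is below $\ell(X_{s-})/(1+\eta)$. Since $\ell$ is decreasing, the lower of two paths jumps whenever the higher one does, so paths stay ordered. The process is Feller, jumps only downward, and rises immediately from any point. For $2\delta<\Delta$, it leaves $(x-\delta,x+\delta)$ within time $\delta$ when started at $x$. This gives Assumption \ref{ass:M} and Durandard's Assumptions 1--6.

His Assumption 7 asks for a contract that beats immediate promotion. Dismiss the worker if $Y(X)$ falls below $W$ before time $h$, and otherwise promote him at $h$. His continuation value is at least $e^{-(1+\eta+r)h}-ch$, which is positive for small $h$. Dismissal has positive probability and replaces a value below $W$ by $W$, so the principal strictly gains.

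In the rest of this section, an arrow denotes the limit as $b_0,\eta,r,W\to0$ with $c$ fixed.

\subsection{The payoff of the index contest}

A worker who is promoted at own time $t$ unless a signal comes first, and who quits at the first signal, gets
\[
f(t)=e^{-rt}n(t)-c\int_0^te^{-rs}n(s)\,ds .
\]
This function is strictly decreasing and has a unique zero $\bar t$, with $e^{-\bar t}\to c/(1+c)$. Take the parameters small enough that $\Delta>\bar t$.

Both versions of the contest set the initial threshold at $x_0+\bar t$. Durandard's threshold is the largest $\bar x$ such that a worker starting just above $x_0$ gets a nonnegative payoff from working until his type leaves $(x_0,\bar x)$. That payoff is nonincreasing in $\bar x$ and equals $f(\bar x-x_0)$ when $\bar x-x_0<\Delta$, which gives the claim. For my version, $u_{x_0+t}(x_0)\ge f(t)>0$ when $t<\bar t$. Let $u=u_{x_0+\bar t}$, which is nondecreasing, and let $\zeta$ be the time of the first signal. If $u(x_0)>0$, the worker optimally continues until $\zeta\wedge\bar t$, and a signal takes him below $x_0$. Then $u(x_0)\le f(\bar t)+\E[e^{-r\zeta};\zeta<\bar t\,]\,u(x_0)$, a contradiction. So $u(x_0)=0$.

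Let $E_i$ be the event that worker $i$ has no signal in own time $[0,\bar t]$. On $E_i$ he is promoted as soon as his clock reaches $\bar t$, so $q^i_s=q^i_{\bar t}$ for $s\ge\bar t$. This is the only property of the two contests that I use.

Write $Y^i_s=Y(X^i_s)$. This process remains a martingale when the other workers' histories are added to $\F^i$, and $q^i$ is adapted to the enlarged filtration. For $s\le\bar t$ we have $\E[q^i_sY^i_s]=\E[q^i_sY^i_{\bar t}]$. For $s>\bar t$ we have $\E[q^i_sY^i_s\one_{E_i}]=y(\bar t)\E[q^i_s\one_{E_i}]$ and $\E[Y^i_s\one_{E_i^c}]=\E[Y^i_{\bar t}\one_{E_i^c}]$. Also $\E[Y^i_{\bar t}\one_{E_i^c}]=1-n(\bar t)y(\bar t)\le\eta\bar t$. In both cases,
\[
\E[q^i_sY^i_s]\le y(\bar t)\,\E[q^i_s\one_{E_i}]+\eta\bar t .
\]
By \eqref{eq:clock}, $\sum_i r\int_0^\infty e^{-rs}q^i_s\,ds\le1$ on every path. Hence the payoff of either contest is at most
\begin{equation}\label{eq:indexbound}
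W+y(\bar t)\big(1-(1-n(\bar t))^N\big)+N\eta\bar t\ \longrightarrow\ \frac{1+c}{c}\big(1-(1+c)^{-N}\big).
\end{equation}

\subsection{A better contest}

Fix $c<1/N$, and fix $L$ with $1-Ne^{-L}>Nc$. The \emph{fallback contest} tries workers $1,\dots,N$ in turn, each until his first signal or until own time $L$. It promotes the first worker who reaches $L$. If all $N$ workers receive a signal, it promotes one of them uniformly at random. No seed is needed for this draw, because the rescaled mark of worker $N$'s signal is uniform and independent of the past.

The contest ends by date $NL$. Consider a worker at any moment of his trial. With probability at least $1-Nn(L)$, all later workers would receive a signal. In that event he either reaches $L$ or enters the draw. His own signal arrives at rate at least $1-b(x_0+L)$. His continuation value is therefore at least
\[
e^{-rNL}\,\frac{1-Nn(L)}N-\frac{c}{1-b(x_0+L)}\ \longrightarrow\ \frac{1-Ne^{-L}}N-c>0 .
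\]
He bears no cost before or after his trial, so the contest is implementable for small parameters. Counting only the promotions of workers who reach $L$,
\begin{equation}\label{eq:fallback}
\Pi^*\ \ge\ N\,(1-n(L))^{N-1}e^{-rNL}\,n(L)y(L)\ \longrightarrow\ N(1-e^{-L})^{N-1}.
\end{equation}
As $c\uparrow1/N$ and $L\to\infty$, the limit in \eqref{eq:indexbound} tends to $N\alpha_N$ and the limit in \eqref{eq:fallback} tends to $N$. This proves Theorem \ref{thm:failure}. \qed

\medskip
The example also locates the gap in the original proof. The upper bound in Durandard's Section 4.4 rests on retirement problems in which a worker is left only when his continuation value is zero. The fallback contest leaves workers while it still owes them a chance at the prize.

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:index}}\label{sec:proofs}

The argument has four steps.
\begin{itemize}
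\item Section \ref{sec:reduction} splits any contest into $N$ contracts and proves the guarantee in Theorem \ref{thm:general}. Its sharpness is proved in Section \ref{sec:sharp}.
\item Section \ref{sec:one} states the solution of the one-worker problem.
\item Section \ref{sec:payoff} shows that the index contest is implementable and earns $\Phi$.
\item Section \ref{sec:trials} shows that $\Phi$ is the value of trial contests.
\end{itemize}

\subsection{From contests to contracts}\label{sec:reduction}

From one worker's point of view, time spent on his rivals acts like a random dismissal.

\begin{lemma}\label{lem:split}
For every implementable contest and every $i$, there is a contract for worker $i$ with
\[
R^i=\E\int_0^\infty e^{-rt}\pi^i_{T^i(t)}\,dT^i(t),\qquad a^i=r\,\E\int_0^\infty e^{-rt}\,dT^i(t).
\]
\end{lemma}

\begin{proof}
Drop the superscript. Let $\theta=T(\tau)$ if the worker is promoted, and $\theta=\infty$ otherwise. If he is promoted, $q$ is constant after $\theta$ and $e^{-r\theta}q_\theta=e^{-r\tau}$. Define
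\[
A_s=1-\E[q_s\mid\F_\infty],\qquad B_s=\E[q_\theta\one_{\{\theta\le s\}}\mid\F_\infty],\qquad S_s=1-A_s-B_s,
\]
so that $S_s=\E[q_s\one_{\{s<\theta\}}\mid\F_\infty]\ge0$. By independence and nonanticipation these variables are $\F_s$-measurable. Take $A$ and $B$ nondecreasing and right-continuous.

Draw a private uniform variable, stop when $A+B$ passes it, and then promote with probability $dB/d(A+B)$. Given $\F_\infty$, this policy has dismissed the worker by time $s$ with probability $A_s$ and promoted him with probability $B_s$. He holds the task at $s$ with probability $1-A_s$, so \eqref{eq:clock} gives the stated $R$ and $a$.

Any event $C\in\F_s$ is part of the public history at date $t(s)$. The change of variables \eqref{eq:clock} therefore gives
\begin{equation}\label{eq:part}
\E\Big[\one_C\Big(\int_{(s,\infty)}e^{-rv}g_v\,dB_v-\int_s^\infty e^{-rv}c_vS_v\,dv\Big)\Big]
=\E\big[\one_C\one_{\{t(s)<\tau\}}e^{-rt(s)}U_{t(s)}\big]\ge0 .
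\end{equation}
The left side is the expectation, on $C$, of the worker's discounted continuation value under the new policy. Hence the policy is a contract.
\end{proof}

\begin{proof}[Proof of the guarantee in Theorem \ref{thm:general}]
Take the contracts of Lemma \ref{lem:split}. Since $\sum_ia^i+\E[e^{-r\tau};d=0]\le1$,
\begin{equation}\label{eq:exante}
\sum_ia^i\le1,\qquad \Pi-W\le\sum_i(R^i-Wa^i).
\end{equation}
Discard the workers with $a^i=0$, for whom $R^i=0$, and let $z^i=R^i/a^i$. Try the workers with $z^i>W$ in decreasing order of $z^i$, and number them in that order. The expected discount factor at worker $j$'s dismissal is $1-a^j$. By independence,
\[
\Pi'-W=\sum_{i:\,z^i>W}a^i(z^i-W)\prod_{j<i}(1-a^j)=\int_W^\infty\Big(1-\prod_{i:\,z^i>w}(1-a^i)\Big)dw .
\]
Let $m(w)=\sum_{i:\,z^i>w}a^i\le1$. By the inequality of arithmetic and geometric means, and then by concavity, the integrand is at least $1-(1-m(w)/N)^N\ge\beta_Nm(w)$. Finally, $\int_W^\infty m(w)\,dw=\sum_ia^i(z^i-W)^+\ge\Pi-W$ by \eqref{eq:exante}.
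\end{proof}

\subsection{The one-worker case}\label{sec:one}

Assumption \ref{ass:M} holds for the rest of Section \ref{sec:proofs}.\footnote{The value $V(x,w)$ does not depend on the filtration in which $X$ is Markov. Replacing $A$ and $B$ by their conditional expectations given the path of $X$ preserves the payoffs and the inequality \eqref{eq:part}. In particular, a contract written for one initial type can be carried over to the coupling in (i).} Let $M_s=\inf_{v\le s}X_v$. Call a stopping time $\rho$ a \emph{low} if $X_\rho=M_\rho$ on $\{\rho<\infty\}$. Write $(\tau,\rho)$ for the policy that promotes at $\tau$ if $\tau\le\rho$ and dismisses at $\rho$ otherwise.

\begin{proposition}\label{prop:one}
Let $w\ge0$ and $\rho(w)=\inf\{s:V(X_s,w)=w\}$.
\begin{enumerate}
\item[(a)] For every low $\rho$, the policy $(\tau^*,\rho)$ is a contract.
\item[(b)] The time $\rho(w)$ is a low, and $(\tau^*,\rho(w))$ attains $V(x,w)$.
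\item[(c)] Almost surely, $\sigma(w)=\rho(w)$ if $\rho(w)<\tau^*$, and $\sigma(w)=\infty$ otherwise.
\end{enumerate}
\end{proposition}

The proof is in the Appendix. The point is that a single promotion time serves every outside option.

By (b) and (c), $V(x,w)=\E[\int_0^{\sigma(w)}e^{-rs}\pi_s\,ds+we^{-r\sigma(w)}]$. Using the same contract for other outside options shows that $\E e^{-r\sigma(w)}$ is a subgradient of $V(x,\cdot)$ at $w$. It is right-continuous in $w$, so it equals $F(w)$. Thus
\begin{equation}\label{eq:moments}
\E e^{-r\sigma(w)}=F(w),\qquad \E\int_0^\infty e^{-rs}\pi_s\one_{\{\gamma_s>w\}}\,ds=V(x,w)-wF(w)=\E[Z\one_{\{Z>w\}}].
\end{equation}
Taking left limits gives the same identities with $\sigma(w-)$, $F(w-)$ and weak inequalities. A decreasing limit of lows is a low, so $\sigma(w-)$ also corresponds to dismissal at a low.

\subsection{The payoff of the index contest}\label{sec:payoff}

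By \eqref{eq:priority}, $q^i_s=\psi^i(\gamma^i_s)$, where
\[
\psi^i(\gamma)=\one_{\{\gamma>W\}}\exp\Big(-r\sum_{j<i}\sigma^j(\gamma-)-r\sum_{j>i}\sigma^j(\gamma)\Big).
\]
This function is nondecreasing and depends only on the other workers' histories. Given those histories, it is a nonnegative mixture of indicators $\one_{\{\gamma>w\}}$ and $\one_{\{\gamma\ge w\}}$.

Condition on the other workers' entire histories. In this enlarged filtration $T^i(t)$ is a stopping time, and the information at $T^i(t)$ contains $\mathcal G_t$. Worker $i$'s future payoff is linear in $\psi^i$, and each indicator turns it into his future payoff under $(\tau^*,\rho)$ for some low $\rho$. By Proposition \ref{prop:one}(a), his continuation value is nonnegative. So the index contest is implementable.

By independence and \eqref{eq:moments}, the mean of $\psi^i(\gamma)$ is
\begin{equation}\label{eq:weight}
\bar\psi^i(\gamma)=\one_{\{\gamma>W\}}\prod_{j<i}F^j(\gamma-)\prod_{j>i}F^j(\gamma).
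\end{equation}
This is again a mixture of indicators. By \eqref{eq:clock} and \eqref{eq:moments}, worker $i$ contributes
\[
\E\int_0^\infty e^{-rs}\pi^i_s\,\bar\psi^i(\gamma^i_s)\,ds=\E[Z^i\bar\psi^i(Z^i)].
\]
The right side is the expectation of $Z^i$ on the event that $Z^i>W$ and $i$ is the lowest-numbered maximizer of the $Z^j$. The outside option contributes $W\prod_jF^j(W)$. These terms sum to $\Phi$.

\subsection{The value of trial contests}\label{sec:trials}

\paragraph{Upper bound.} Write $\Phi(x)$ for the value of $\Phi$ at the profile of types $x$. Then $\Phi(x)\ge W$. For each $i$,
\[
\Phi(x)=\E\,V^i(x^i,Z^{-i}),\qquad\text{where } Z^{-i}=\max\{W,\ Z^j: j\ne i\}.
\]
Consider a trial of worker $i$ that lasts $\theta$. If it ends in dismissal, follow it with the optimal contract of Proposition \ref{prop:one}, started afresh at $X^i_\theta$. The combination is a contract, so for every $w$,
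\[
V^i(x^i,w)\ge\E\Big[\int_0^\theta e^{-rs}\pi^i_s\,ds+e^{-r\theta}\big(Y^i(X^i_\theta)\one_{\text{promoted}}+V^i(X^i_\theta,w)\one_{\text{dismissed}}\big)\Big].
\]
The other types are frozen during the trial. Integrating in $w$ against the law of $Z^{-i}$ therefore gives the same inequality with $\Phi(x)$ on the left and $\Phi(X^i_\theta,x^{-i})$ in place of $V^i(X^i_\theta,w)$. By induction, and because $\Phi\ge0$, the payoff collected through the first $k$ trials is at most $\Phi(x)$. By monotone convergence, so is the payoff of the whole trial contest.

\paragraph{Approximation.} Take cutoffs $\infty=w_0>w_1>\dots>w_K=W$, and set $\sigma^i(w_0)=0$. In round $k$, run workers $1,\dots,N$ in turn from own time $\sigma^i(w_{k-1})$ to $\sigma^i(w_k)$, promoting as in the index contest. After round $K$, take the outside option. This is a trial contest, since stopping at $\sigma^i(w_k)$ defines a contract.

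For $\gamma\in(w_k,w_{k-1}]$, worker $i$'s weight \eqref{eq:weight} becomes $\prod_{j<i}F^j(w_k)\prod_{j>i}F^j(w_{k-1})$. This converges to $\bar\psi^i(\gamma)$ as the cutoffs become dense in $[W,\infty)$. The contribution of the outside option is unchanged. By dominated convergence, the payoffs of these trial contests converge to that of the index contest.

Hence $\Phi$ is the supremum over trial contests. Up-or-out contests are trial contests, so Theorem \ref{thm:general} gives $\Phi-W\ge\beta_N(\Pi^*-W)$. This proves Theorem \ref{thm:index}.

The approximation uses only that stopping at each $\sigma^i(w)$ defines a contract, with $F^j(w)$ read as $\E e^{-r\sigma^j(w)}$. It therefore applies to the rules in Corollary \ref{cor:other}, and the upper bound then proves the corollary. \qed

\section{Extensions}\label{sec:extensions}

\subsection{Sharpness for each $N$}\label{sec:sharp}

The following environment completes the proof of Theorem \ref{thm:general}. It uses a prize that varies with own time.

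Let $W=0$. During own time $[0,1)$ nothing is learned, the reward and the prize are zero, and the cost is $c=e^{-rN}(1-b_0)^N/N$. At own time $1$ it is revealed whether the worker is talented, which has probability $b_0$. From then on the cost is zero and the prize is $1$. The reward is $r/b_0$ if he is talented and zero otherwise.

Try the workers for one unit of time each, promote the first talented one, and hold a uniform draw if there is none. By the choice of $c$, this contest is implementable. It earns at least $N(1-b_0)^{N-1}e^{-rN}$.

Now take any contract, with $A$, $B$, $S$ as in Lemma \ref{lem:split}. These processes are deterministic on $[0,1)$, so $R\le e^{-r}(B_{1-}+S_{1-})\le1$. By \eqref{eq:part} at $s=0$, we have $\E\int_{[1,\infty)}e^{-rs}dB_s\ge c\,e^{-r}S_{1-}$. Since $1-A\ge B$,
\[
a\ge\E\int_{[0,\infty)}e^{-rs}dB_s\ge e^{-r}(B_{1-}+cS_{1-})\ge cR .
\]
So $R\le\hat a/c$, where $\hat a=\min\{a,c\}$. Every up-or-out contest thus earns at most
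\[
\frac1c\sum_i\hat a^i\prod_{j<i}(1-\hat a^j)=\frac1c\Big(1-\prod_i(1-\hat a^i)\Big)\le\frac{1-(1-c)^N}c .
\]
As $b_0,r\to0$, this bound tends to $N\beta_N$, while the lower bound on $\Pi^*$ tends to $N$. \qed

\subsection{Falling costs and downward jumps}\label{sec:iv}

Without Assumption \ref{ass:M}(iv), the threshold rule can forgo almost the entire gain, even with one worker. Take the process of Section \ref{sec:env} with $b_0=1/2$ and $r=W=g=1$, and let $c(x)=h^{-1}\one_{\{x<x_0+h\}}$.

Reaching $x_0+h$ costs the worker at least the discounted prize, so $\bar P(x_0)\le x_0+h$. He is therefore promoted by time $h$ unless a signal comes first. Before a signal, $Y(X)\ge W$ and dismissal gains nothing. The threshold rule thus earns at most $W+(1+\eta)h$.

Alternatively, promote him at Poisson rate $1/h$ during $[0,h]$ and dismiss him at the first signal $\zeta$. His continuation value is always zero, so this is a contract. Its gain over $W$ is at least
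\[
e^{-1}\,\E e^{-\zeta}-\E[e^{-\zeta}Y(X_\zeta)]\ \ge\ \frac1{4e}-\eta .
\]
The ratio of the two gains vanishes as $h,\eta\to0$. Theorem \ref{thm:general} still applies to such environments, with randomized contracts.

\section{Conclusion}\label{sec:conclusion}

The index contest solves the problem of a principal who settles her account with each worker before turning to the next. A principal who can carry promises forward may do better, by a factor of up to $e/(e-1)$ and no more. What she gains is control over timing: the promotions that serve only to reward effort can be saved for histories in which she has little to lose.

I have not characterized the optimal contest under commitment. Nor have I ruled out indices and promotion rules that are tailored to the particular pool of rivals, which Corollary \ref{cor:other} does not cover. Finally, for a fixed $N\ge2$ under Assumption \ref{ass:M}, the worst-case ratio of the index contest is only shown to lie between $\beta_N$ and $\alpha_N$.

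\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Agrawal, S., Y. Ding, A. Saberi and Y. Ye (2012). Price of correlations in stochastic optimization. \emph{Operations Research} 60, 150--162.

Beyhaghi, H. and R. Kleinberg (2019). Pandora's problem with nonobligatory inspection. arXiv:1905.01428.

Bowers, R., E. Lindgren and B. Waggoner (2025). Combinatorial Markov search. arXiv:2502.08976.

Brown, D. B. and J. E. Smith (2013). Optimal sequential exploration: bandits, clairvoyants, and wildcats. \emph{Operations Research} 61, 644--665.

Chawla, S., D. Christou and T. Dang (2025). Commitment gap via correlation gap. arXiv:2508.20246.

Durandard, T. (2023). Dynamic delegation in promotion contests. arXiv:2308.05668. Numbered statements refer to the version of August 2023.

El Karoui, N. (1981). Les aspects probabilistes du contr\^ole stochastique. \emph{Lecture Notes in Mathematics} 876, 73--238.

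El Karoui, N. and I. Karatzas (1997). Synchronization and optimality for multi-armed bandit problems in continuous time. \emph{Computational and Applied Mathematics} 16, 117--151.

Glazebrook, K. D. (1982). On a sufficient condition for superprocesses due to Whittle. \emph{Journal of Applied Probability} 19, 99--110.

Harris, M. and B. Holmstr\"om (1982). A theory of wage dynamics. \emph{Review of Economic Studies} 49, 315--333.

Kaspi, H. and A. Mandelbaum (1998). Multi-armed bandits in discrete and continuous time. \emph{Annals of Applied Probability} 8, 1270--1290.

Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. \emph{Annals of Probability} 15, 1527--1556.

McClellan, A. (2022). Experimentation and approval mechanisms. \emph{Econometrica} 90, 2215--2247.

Thomas, J. and T. Worrall (1988). Self-enforcing wage contracts. \emph{Review of Economic Studies} 55, 541--554.

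Whittle, P. (1980). Multi-armed bandits and the Gittins index. \emph{Journal of the Royal Statistical Society B} 42, 143--149.

Yan, Q. (2011). Mechanism design via correlation gap. \emph{Proceedings of SODA}, 710--719.

\endgroup

\appendix
\section{Appendix: Proof of Proposition \ref{prop:one}}

Fix $w\ge0$, and let $\Pi(\tau,\rho)$ be the principal's payoff from the policy $(\tau,\rho)$. Recall that a Feller process is strong Markov and quasi-left-continuous: if stopping times increase to $\theta$, the values of $X$ at those times converge to $X_\theta$ almost surely on $\{\theta<\infty\}$.

\paragraph{Step 1: Approximating the threshold.}
The function $u_p(x)$ is nondecreasing in $x$ by (i) and (iii). It is nonincreasing in $p$ and equals $g$ for $x\ge p$. Set $u_\infty=0$ and $u_{-\infty}=g$. I use two standard facts on optimal stopping (El Karoui, 1981).\footnote{They apply because the worker's payoff process is bounded, is right-continuous, and jumps only upward. Right-continuity at times when $X_s=p$ also uses (ii).} The process $u_p(X_s)$ is right-continuous. And
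\[
e^{-rs}u_p(X_s)-\int_0^se^{-rv}c(X_v)\,dv
\]
is a martingale until $X$ first enters $[p,\infty)$ or $\{u_p=0\}$.

By (ii), $u_p(x)\to g$ as $p\downarrow x$, so $\bar P(x)>x$. Since $\bar P$ is nondecreasing, $Q_s\ge\bar P(M_s)>M_s$.

Take a grid $\infty=p_0>p_1>\dots>p_K>p_{K+1}=-\infty$, and let $\nu_k=\inf\{s:u_{p_k}(X_s)=0\}$. Then $0=\nu_0\le\dots\le\nu_{K+1}=\infty$. Call $[\nu_k,\nu_{k+1})$ \emph{phase} $k$. During phase $k$ we have $p_{k+1}\le Q_s\le p_k$. Let $\tau^-$ be the first time $X$ is at least the lower threshold $p_{k+1}$ of the current phase. Let $\tau^+$ be the first time it is at least the upper threshold $p_k$. Then $\tau^-\le\tau^*\le\tau^+$.

Refine the grid until it becomes dense. Then $\tau^-$ increases to some $\tau'$, and $\tau^+$ decreases. The lower thresholds are nonincreasing in time and increase to $Q$ as the grid is refined. Quasi-left-continuity therefore gives $X_{\tau'}\ge Q_{\tau'}$ on $\{\tau'<\infty\}$. By (ii), $X$ strictly exceeds $X_{\tau'}$ at times arbitrarily soon after $\tau'$. At any such time it is above the upper threshold of every fine enough grid. Hence
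\begin{equation}\label{eq:limit}
\tau^-\uparrow\tau^*,\qquad\tau^+\downarrow\tau^*,\qquad X_{\tau^*}>M_{\tau^*}\ \text{ on }\{\tau^*<\infty\}.
\end{equation}
In particular, a finite $\tau^*$ almost surely does not coincide with a low.

\paragraph{Step 2: Participation.}
Let $\rho$ be a low, and consider the policy $(\tau^-,\rho)$. Take a time $s$ in phase $k\le K-1$ at which the policy is still running. Write $u=u_{p_{k+1}}$ and $\nu=\rho\wedge\nu_{k+1}$, and let $H$ be the first time after $s$ at which $X\ge p_{k+1}$. By the martingale property, the worker's expected payoff over the rest of the phase is
\[
u(X_s)-\E\big[e^{-r(\nu-s)}u(X_\nu)\one_{\{\nu<H\}}\mid\F_s\big].
\]
Either $u(X_\nu)=0$, or $\nu=\rho$ and $X_\nu\le X_s$. In both cases $u(X_\nu)\le u(X_s)$, so the payoff is nonnegative. In phase $K$ he is promoted at once. Summing over phases shows that $(\tau^-,\rho)$ is a contract. By \eqref{eq:limit} and dominated convergence, so is $(\tau^*,\rho)$. This proves (a).

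\paragraph{Step 3: A weighted value.}
For $\lambda\ge0$, let $J(x,\lambda)$ be the supremum, over contracts started at $x$, of the principal's payoff plus $\lambda$ times the worker's. Then $J(x,0)=V(x,w)$. Let $D(x,\lambda)=J(x,\lambda)-Y(x)-\lambda g$. Writing $\theta$ for the time at which the contract ends,
\begin{equation}\label{eq:D}
D(x,\lambda)=\sup\E_x\Big[e^{-r\theta}\big(w-Y(X_\theta)-\lambda g\big)\one_{\text{dismissed}}-\lambda\int_0^\theta e^{-rs}\big(c(X_s)+rg\big)ds\Big].
\end{equation}
Hence $0\le D\le(w-\lambda g)^+$. The worker's payoff lies in $[0,g]$. So in $\lambda$, the function $J$ is nondecreasing, $D$ is nonincreasing, and both are $g$-Lipschitz.

The function $J$ is nondecreasing in $x$. Under the coupling (i), a contract for a lower type remains a contract for a higher type and gives both parties at least as much.

The function $D$ is nonincreasing in $x$. Let $x<x'$, and note that $Y$ is nondecreasing.
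\begin{itemize}
\item If $c$ is constant, a contract for $x'$ is also a contract for $x$ under the coupling, and it gives at least as much in \eqref{eq:D}.
\item If there are no downward jumps, start at $x'$ and split \eqref{eq:D} at the hitting time of $x$. An earlier promotion yields $0\le D(x,\lambda)$. An earlier dismissal yields at most $w-Y(x)-\lambda g\le D(x,\lambda)$. The continuation from $x$ yields at most $D(x,\lambda)$, and the flow term is nonpositive. So $D(x',\lambda)\le D(x,\lambda)$.
\end{itemize}
It follows that $0\le J(x',\lambda)-J(x,\lambda)\le Y(x')-Y(x)$, so $J$ is continuous.

Define $\Lambda(p)=\min\{\lambda\ge0:D(p,\lambda)=0\}$ and $\Lambda(\infty)=0$. Then $\Lambda$ is nonincreasing, and $J(x,\Lambda(p))=Y(x)+\Lambda(p)g$ for $x\ge p$.

\paragraph{Step 4: Early stopping does not help.}

\begin{lemma}\label{lem:wait}
Let $p\le\infty$, $\lambda=\Lambda(p)$ and $\varepsilon>0$. Let $O\subseteq(-\infty,p)$ be an interval on which $J(\cdot,\lambda)\ge w+\varepsilon$, and let $\kappa$ be the exit time from $O$. Then for $x\in O$,
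\[
J(x,\lambda)\le\hat J(x,\lambda):=\E_x\Big[\int_0^\kappa e^{-rs}(\pi-\lambda c)(X_s)\,ds+e^{-r\kappa}J(X_\kappa,\lambda)\Big].
\]
\end{lemma}

\begin{proof}
Suppose first that $\lambda>0$. Take $0\le\mu<\lambda$ with $(\lambda-\mu)g<\varepsilon/2$, and let $m=\min\{\varepsilon/2,D(p,\mu)\}>0$. On $O$, the value $J(\cdot,\mu)$ exceeds both stopping payoffs, $w$ and $Y+\mu g$, by at least $m$. Let $\delta=\sup_O(J-\hat J)(\cdot,\mu)$. This is finite because $J-Y$ and $\hat J-Y$ are bounded.

Take any contract started at $x\in O$, ending at $\theta$. On $\{\kappa\le\theta\}$, its continuation at $\kappa$ is a contract and is worth at most $J(X_\kappa,\mu)$. On $\{\theta<\kappa\}$, its stopping payoff is at most $J(X_\theta,\mu)-m$. By the strong Markov property, its $\mu$-weighted payoff is at most
\[
\hat J(x,\mu)+\E_x\big[e^{-r\theta}\big((J-\hat J)(X_\theta,\mu)-m\big)\one_{\{\theta<\kappa\}}\big]\le\hat J(x,\mu)+(\delta-m)^+ .
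\]
Taking suprema gives $\delta\le(\delta-m)^+$, so $\delta\le0$. Now let $\mu\uparrow\lambda$.

If $\lambda=0$, use the same argument with $\mu=0$ and $m=\varepsilon$ for dismissals. A promotion before $\kappa$ yields $Y\le\hat J(\cdot,0)$, because $J\ge Y$, so it adds nothing to the bound.
\end{proof}

\paragraph{Step 5: Optimality.}
Fix a grid and $\varepsilon>0$. Let $\lambda(s)=\Lambda(p_k)$ during phase $k$, so that $\lambda(s)$ is nondecreasing in $s$. Let
\[
\rho_\varepsilon=\inf\{s:J(X_s,\lambda(s))\le w+\varepsilon\}.
\]
Since $J$ is nondecreasing in both arguments, $\rho_\varepsilon$ is a low.

Follow the policy $(\tau^+,\rho_\varepsilon)$. At the start of each phase $k$, apply Lemma \ref{lem:wait} with
\[
O=\{y<p_k:\ u_{p_{k+1}}(y)>0,\ J(y,\Lambda(p_k))>w+\varepsilon\}.
\]
The exit from $O$ is a promotion, where $J=Y+\Lambda(p_k)g$; or a dismissal, where $J\le w+\varepsilon$; or a change of phase, where raising $\lambda$ can only raise $J$. Chaining these inequalities gives
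\[
J(x,\lambda(0))\le\Pi(\tau^+,\rho_\varepsilon)+\varepsilon+\sum_k\Lambda(p_k)\,G_k ,
\]
where $G_k$ is the worker's expected discounted payoff during phase $k$. In that phase he faces the threshold $p_k$ and stops at some stopping time, starting from a type at which $u_{p_k}=0$. Hence $G_k\le0$.

The policies $(\tau^+,\rho_\varepsilon)$ and $(\tau^*,\rho_\varepsilon)$ give the principal different rewards only if $\tau^*\le\rho_\varepsilon<\tau^+$. On that event the first gains at most $w$ in expectation. The event requires $X$ to return to its running minimum during $[\tau^*,\tau^+)$. By \eqref{eq:limit}, its probability vanishes as the grid is refined. Thus
\begin{equation}\label{eq:almost}
J(x,\lambda(0))\le\Pi(\tau^*,\rho_\varepsilon)+\varepsilon+o(1),
\end{equation}
and $\Pi(\tau^*,\rho_\varepsilon)\le V(x,w)$ by Step 2.

If $u_p(x)=0$, use grids containing $p$, so that $\lambda(0)\ge\Lambda(p)$. Refining the grid and letting $\varepsilon\to0$ shows that
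\[
J(x,\Lambda(p))=V(x,w)\qquad\text{whenever }u_p(x)=0 .
\]
At any time $s$ in phase $k$ with $X_s=M_s$, we have $X_s\le X_{\nu_k}$. So $u_{p_k}(X_s)=0$, and $J(X_s,\lambda(s))=V(X_s,w)$. Both $\rho_\varepsilon$ and the first time at which $V(X_s,w)\le w+\varepsilon$ are lows, so they coincide. In particular, $\rho_\varepsilon$ does not depend on the grid, and \eqref{eq:almost} gives $V(x,w)\le\Pi(\tau^*,\rho_\varepsilon)+\varepsilon$.

As $\varepsilon\downarrow0$, quasi-left-continuity and the continuity of $V(\cdot,w)$ give $\rho_\varepsilon\uparrow\rho(w)$. The time $\rho(w)$ is a low because $V(\cdot,w)$ is nondecreasing, so it almost surely differs from a finite $\tau^*$. Dominated convergence now gives $V(x,w)\le\Pi(\tau^*,\rho(w))$. Together with (a), this proves (b).

Finally, $V(x,w)-w$ is continuous and nonincreasing in $w$, so $\Gamma(x)\le w$ if and only if $V(x,w)=w$. Also $\rho_\varepsilon\le\rho(w+\varepsilon)\le\rho(w)$, so $\rho(w+\varepsilon)\uparrow\rho(w)$ as $\varepsilon\downarrow0$. Hence, almost surely, $\gamma_s>w$ if and only if $s\wedge\tau^*<\rho(w)$. This proves (c). \qed

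\end{document}
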